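# A short proof that the König constant is one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie and Zhang proved that the supremum of König's bilinear form, over all dimensions and all pairs of sign functions, equals one. We give a short proof with a different construction: the sign of a matrix product multiplied by a single square wave. The analysis rests on one scalar Gaussian integral and one short induction. It also shows that the two sign functions can be taken to be equal.

## 1. Introduction

For measurable $f,g:\mathbb R^N\to\{\pm1\}$, the normalized König form is

$$
B(f,g)=\frac1{(\sqrt2\,\pi)^N}\iint_{\mathbb R^N\times\mathbb R^N} f(x)g(y)\,e^{-(|x|^2+|y|^2)/2}\sin\langle x,y\rangle\,dx\,dy .
$$

The König constant $\mathfrak K$ is the supremum of $B(f,g)$ over all $N,f,g$.

### Previous results

König [3] conjectured that half-spaces are extremal, so that $\mathfrak K=\frac2\pi\log(1+\sqrt2)\approx0.561$. This would have determined the Grothendieck constant. Braverman, Makarychev, Makarychev and Naor [1] disproved the conjecture in dimension two. Li et al. [4] showed that $\mathfrak K>0.59357$.

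Xie and Zhang [6, Theorem 1.1] proved that $\mathfrak K=1$. They constructed explicit, almost everywhere odd sign functions $f_{d,m},g_{d,m}$ in dimension $2m+3d\binom m3$, for $m\ge3$ and $d\ge1$, such that

$$\lim_{m\to\infty}\lim_{d\to\infty}B(f_{d,m},g_{d,m})=1.$$

They also showed that $|B|\le 1-\eta_N$ for some $\eta_N>0$ in each fixed dimension $N$. We know of no other proof of their theorem.

### The construction

Put $\operatorname{sgn}0=1$. For a positive integer $D$, let

$$n=\lceil D^{5/4}\rceil,\qquad M=(D-1)n^2+n .$$

Given $N\ge2$, take the largest $D\equiv1\pmod 4$ for which $2M\le N$. As $N\to\infty$ we have $D\to\infty$ and $M\sim D^{7/2}$, so

$$
n/D\to\infty,\qquad M/D^2\to\infty,\qquad M/D^4\to0. \tag{1}
$$

Write $x\in\mathbb R^N$ as $(x^+,x^-,x^0)$ with $x^\pm\in\mathbb R^M$. The remaining coordinates $x^0$ are unused. Read $x^+$ as a list of $n\times n$ matrices $X_1,\dots,X_{D-1}$ followed by a vector $v\in\mathbb R^n$. With $\mathbf 1=(1,\dots,1)\in\mathbb R^n$, define

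$$
F(x)=\operatorname{sgn}\langle\mathbf 1,X_1X_2\cdots X_{D-1}v\rangle,
\qquad
\theta(x)=\frac{\pi}{4D}\bigl(|x^+|^2-|x^-|^2\bigr)-\frac\pi4,
$$

and set

$$
\boxed{\,f_N=F\cdot\operatorname{sgn}\cos\theta .\,}
$$

The function $F$ is the sign of a nonzero homogeneous polynomial of odd degree $D$, and $\theta$ is even. Hence $f_N$ is odd almost everywhere.

**Theorem.**

**(a)** $B(f_N,f_N)\to1$ as $N\to\infty$.

**(b)** For every $N\ge1$ and all measurable $f,g:\mathbb R^N\to\{\pm1\}$, we have $|B(f,g)|\le1-\eta_N$, where

$$
\eta_N=\tfrac12\,\pi^{-N/2}\int_{\mathbb R^N}\bigl(e^{-|y|^2/2}-|y|\bigr)_+^2\,dy>0 .
$$

Consequently $\mathfrak K=1$, the supremum is not attained, and the dimension tends to infinity along every extremizing sequence.

Taking $f_{d,m}=g_{d,m}=f_{2m+3d\binom m3}$ recovers the full statement of [6, Theorem 1.1]. With this choice, the inner limit is already $1$ for every $m$.

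### What is new

The construction and the proof of (a) are new. They use a single function in place of a pair and a single limit in place of an iterated one.

The proof in [6] uses $m$ phases coupled through $d\binom m3$ three-dimensional blocks. It continues the arcsine law analytically, expands $\operatorname{arsinh}$ over random frequency vectors, extracts a cubic phase from a product of complex determinants, and identifies that phase by a parity and collision argument. None of these steps is needed here.

The idea is as follows. The Fourier transform multiplies Hermite functions of degree $\ell$ by $i^\ell$, so degrees $3\bmod4$ enter $B(f,f)$ with the wrong sign. Multiplying both arguments by $e^{i\mu\theta}$ turns this eigenvalue through an additional angle of about $\mu\pi/(2D)$ per degree. For odd $\mu$, this gives all odd multiples of $D$ the same eigenvalue $i$ (Lemma 1). The square wave has only odd frequencies $\mu$, and $F$ is concentrated on degrees that are odd multiples of $D$ (Lemma 2).

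Slowly varying quadratic phases are taken from [6], and partitions using a radial variable appear earlier in [4]. Polynomials of a given degree that behave like new Gaussian variables are used in [5] and [2], where they are sums of independent Hermite polynomials. The matrix product achieves the same effect with only $o(D^4)$ variables, as (1) requires. Part (b) is a condensed form of the argument in [6, Appendix A]. No result of these papers is used below.

## 2. Notation

Let $\phi(x)=\pi^{-N/4}e^{-|x|^2/2}$. Let $\gamma$ be the probability measure $\phi^2\,dx$, and let $\|\cdot\|$ be the norm of $L^2(\gamma)$. Write

$$\mathcal Fu(y)=(2\pi)^{-N/2}\int u(x)e^{i\langle x,y\rangle}dx.$$

For complex measurable functions of polynomial growth, define the bilinear form

$$
T(f,g)=\int\mathcal F(f\phi)\,g\phi\,dy
=\frac1{(\sqrt2\,\pi)^N}\iint f(x)g(y)\,e^{-(|x|^2+|y|^2)/2+i\langle x,y\rangle}\,dx\,dy .
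$$

Then $B=\operatorname{Im}T$ on real functions. Plancherel's theorem and $\mathcal F\phi=\phi$ give

$$
|T(f,g)|\le\|f\|\,\|g\|,\qquad T(f,1)=\int f\,d\gamma. \tag{2}
$$

For $S\subseteq\{1,\dots,M\}$, put $\chi_S(x)=\prod_{j\in S}\sqrt2\,x^+_j$. These monomials are orthonormal in $L^2(\gamma)$. All limits below are taken as $N\to\infty$.

## 3. The phase corrects the signs

**Lemma 1.** *Fix integers $\mu,\nu$ and $k\ge0$. The number $T(\chi_Se^{i\mu\theta},\chi_{S'}e^{i\nu\theta})$ is zero unless $S=S'$. When $S=S'$ and $|S|=kD$, it has a value $\tau_N(k,\mu,\nu)$ that does not otherwise depend on $S$, and*

$$
\tau_N(k,\mu,\nu)\longrightarrow
\begin{cases}
0&\text{if }\mu\ne\nu,\\
i&\text{if }\mu=\nu\text{ and both }k\text{ and }\mu\text{ are odd.}
\end{cases}
$$

**Proof.** Put

$$\delta=\frac{\pi}{2D},\qquad \alpha=1-i\mu\delta,\qquad \beta=1-i\nu\delta,\qquad w=\frac{1+\alpha\beta}2 .$$

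Apart from the constant $e^{-i(\mu+\nu)\pi/4}$, the integral is a product over coordinates. A coordinate of $x^+$ outside $S\cup S'$ contributes

$$
J=\frac1{\sqrt2\,\pi}\iint_{\mathbb R^2}e^{-\alpha s^2/2-\beta t^2/2+ist}\,ds\,dt .
$$

The integral in $s$ equals $\sqrt{2\pi/\alpha}\;e^{-t^2/(2\alpha)}$. It leaves the Gaussian $e^{-(\beta+1/\alpha)t^2/2}$ to be integrated in $t$, so

$$J^2=\frac{2}{\alpha(\beta+1/\alpha)}=\frac1w .$$

The other coordinates contribute as follows.

- A coordinate in exactly one of $S,S'$ contributes $0$, by the symmetry $(s,t)\mapsto(-s,-t)$.
- A coordinate in $S\cap S'$ has an extra factor $2st$. The factor $s$ multiplies the integral in $s$ by $it/\alpha$. The resulting $t^2$ multiplies the integral in $t$ by $(\beta+1/\alpha)^{-1}$. The contribution is therefore $(i/w)J$.
- A coordinate of $x^-$ has $\bar\alpha,\bar\beta$ in place of $\alpha,\beta$. It contributes $\bar J$, as the substitution $t\mapsto-t$ shows.
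- A coordinate of $x^0$ contributes $1$.

This proves the vanishing for $S\neq S'$. Since $J\bar J=|w|^{-1}$, it also gives

$$
\tau_N(k,\mu,\nu)=e^{-i(\mu+\nu)\pi/4}\,|w|^{-M}\,(i/w)^{kD}, \tag{3}
$$

where

$$
w=1-\frac{i(\mu+\nu)\delta}2-\frac{\mu\nu\delta^2}2,
\qquad
|w|^2=1+\frac{(\mu-\nu)^2\delta^2}4+\frac{\mu^2\nu^2\delta^4}4 .
$$

If $\mu\ne\nu$, then $|\tau_N|\le(1+\delta^2/4)^{-M/2}\to0$, because $M/D^2\to\infty$.

If $\mu=\nu$, then $|w|^{-M}\to1$, because $M/D^4\to0$. Also

$$w^{-kD}=\Bigl(1-\frac{i\mu\pi}{2D}+O(D^{-2})\Bigr)^{-kD}\longrightarrow e^{ik\mu\pi/2}=i^{k\mu}.$$

Since $D\equiv1\pmod4$, formula (3) gives

$$\tau_N\longrightarrow i^{-\mu+k+k\mu}=i^{\,1+(k-1)(\mu+1)}.$$

This equals $i$ when $k$ and $\mu$ are odd. ∎

## 4. The degrees of $F$ are odd multiples of $D$

Let $c_S=\int F\chi_S\,d\gamma$.

**Lemma 2.** *For every $\rho>0$ there is a $K$ such that, for all large $N$, the polynomial*

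$$R=\sum_{k\le K,\ k\text{ odd}}\ \sum_{|S|=kD}c_S\chi_S$$

*satisfies $\|F-R\|<\rho$.*

**Proof.** Under $\gamma$, the variables $\sqrt2\,x_j$ are independent standard Gaussians, and $F$ is invariant under positive scaling. In this proof we may therefore take all matrix and vector entries to be independent standard Gaussians, and $\chi_S$ to be the plain product of the entries indexed by $S$.

Let $(h_l)_{l\ge0}$ be the orthonormal Hermite basis for the standard Gaussian measure on $\mathbb R$. Its generating function is $e^{tz-t^2/2}=\sum_l h_l(z)\,t^l/\sqrt{l!}$. Expand

$$\operatorname{sgn}=\sum_{k\text{ odd}}a_kh_k,\qquad \sum_{k\text{ odd}} a_k^2=1.$$

Since $\|F-R\|^2=1-\|R\|^2$, it suffices to prove, for each fixed odd $k$, that

$$
\liminf_{N\to\infty}\sum_{|S|=kD}c_S^2\ge a_k^2. \tag{4}
$$

We may assume $n\ge3k$. Let $F_r=\operatorname{sgn}\langle\mathbf 1,X_1\cdots X_{r-1}v\rangle$, a function of the $r$ blocks $X_1,\dots,X_{r-1},v$. Call a monomial *balanced* if it is a product of exactly $k$ distinct variables from each block. Let $W_r$ be the sum of $(\mathbb E[F_r\chi])^2$ over all balanced monomials $\chi$. We prove by induction on $r$ that

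$$
W_r\ge a_k^2\lambda^r,\qquad\text{where }\lambda=\frac{(n)_k}{(n+2k)^k}\text{ and }(n)_k=n(n-1)\cdots(n-k+1). \tag{5}
$$

*Base case.* We have $F_1=\operatorname{sgn}Z$, where $Z=\langle\mathbf 1,v\rangle/\sqrt n$. For a $k$-element set $I\subseteq\{1,\dots,n\}$, write $v^I=\prod_{j\in I}v_j$. By independence,

$$\mathbb E\bigl[v^Ie^{tZ-t^2/2}\bigr]=(t/\sqrt n)^k.$$

Comparing powers of $t$ shows that $\mathbb E[v^Ih_l(Z)]$ equals $\sqrt{k!}\,n^{-k/2}$ for $l=k$ and vanishes otherwise. Hence $W_1=\binom nk a_k^2\,k!\,n^{-k}\ge a_k^2\lambda$.

*Inductive step.* Write $z=(X_1,\dots,X_{r-1})$, $X=X_r$, $u=v/|v|$ and $Y=Xu$. Then $Y$ is a standard Gaussian vector independent of $(z,v)$, and almost surely

$$F_{r+1}(z,X,v)=F_r(z,Y).$$

Given $(z,v,Y)$, the rows of $X$ are independent, and row $j$ has mean $Y_ju$. Indeed, the conditioning fixes the component of each row along $u$ and leaves the orthogonal components as independent centered Gaussians.

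Take a balanced monomial $z^Av^I$ for $F_r$, where $z^A$ is its part in the variables $z$. Take also an injection $\sigma:I\to\{1,\dots,n\}$. Then $z^A\prod_{j\in I}X_{j,\sigma(j)}v_{\sigma(j)}$ is a balanced monomial for $F_{r+1}$, and it determines $(A,I,\sigma)$. It uses at most one entry from each row of $X$. Conditioning on $(z,v,Y)$ therefore replaces each $X_{j,\sigma(j)}$ by $Y_ju_{\sigma(j)}$, and we obtain

$$
\mathbb E\Bigl[F_{r+1}\,z^A\prod_{j\in I}X_{j,\sigma(j)}v_{\sigma(j)}\Bigr]
=\mathbb E\bigl[F_r(z,Y)\,z^AY^I\bigr]\cdot\mathbb E\,\frac{v_1^2\cdots v_k^2}{|v|^k}.
$$

The weight $v_1^2\cdots v_k^2$ is a probability density with respect to the Gaussian measure. Under it, $|v|^2$ has mean $3k+(n-k)=n+2k$. By Jensen's inequality, the last factor above is at least $(n+2k)^{-k/2}$. Squaring, and summing over $(A,I)$ and the $(n)_k$ injections $\sigma$, gives $W_{r+1}\ge\lambda W_r$. This proves (5).

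Finally, $F=F_D$, and its balanced monomials have degree $kD$. By Bernoulli's inequality and (1),

$$\lambda^D\ge(1-3k/n)^{kD}\ge1-3k^2D/n\longrightarrow1.$$

Thus (5) implies (4). ∎

## 5. Proof of the theorem

### Part (a)

Fix $0<\varepsilon<\frac12$ and let $q(t)=\operatorname{sgn}\cos t$. Choose a partial Fourier sum $p(t)=\sum_\mu b_\mu e^{i\mu t}$ of $q$ with

$$\frac1{2\pi}\int_0^{2\pi}|q-p|^2\,dt<\varepsilon^2.$$

The function $q$ is real and even, and $q(t+\pi)=-q(t)$ almost everywhere. So the $b_\mu$ are real and only odd $\mu$ occur. By Parseval's identity, $\sum b_\mu^2>1-\varepsilon^2$.

By (2) and Lemma 1, $\int e^{i\mu\theta}d\gamma=\tau_N(0,\mu,0)\to0$ for every integer $\mu\ne0$. By Weyl's criterion, the law of $\theta$ modulo $2\pi$ converges weakly to the uniform law. Since $|q-p|^2$ is bounded and has only finitely many discontinuities on the circle,

$$\|q(\theta)-p(\theta)\|<\varepsilon\quad\text{for all large }N.$$

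Take $K$ and $R$ from Lemma 2 with $\rho=\varepsilon/(1+\max|p|)$, and put $H=R\,p(\theta)$. Since $|F|=1$, for large $N$ we have

$$
\|f_N-H\|\le\|q(\theta)-p(\theta)\|+\max|p|\cdot\|F-R\|<2\varepsilon .
$$

In particular $\|H\|<2$, so (2) gives

$$
|T(f_N,f_N)-T(H,H)|\le\|f_N-H\|\,\bigl(\|f_N\|+\|H\|\bigr)\le6\varepsilon .
$$

On the other hand, Lemma 1 gives

$$
T(H,H)=\sum_{k\le K,\ k\text{ odd}}\Bigl(\sum_{|S|=kD}c_S^2\Bigr)\sum_{\mu,\nu}b_\mu b_\nu\,\tau_N(k,\mu,\nu)
=i\,\|R\|^2\sum_\mu b_\mu^2+o(1).
$$

The last step holds because $(k,\mu,\nu)$ ranges over a fixed finite set and $\sum_S c_S^2\le1$. Since $\|R\|^2>1-\varepsilon^2$, taking imaginary parts yields

$$
\liminf_{N\to\infty}B(f_N,f_N)\ge(1-\varepsilon^2)^2-6\varepsilon .
$$

Let $\varepsilon\to0$. Since $B(f_N,f_N)\le1$ by (2), part (a) follows.

### Part (b)

Let $U=\operatorname{Im}\mathcal F(f\phi)$. Then $B(f,g)=\int Ug\phi\,dy$, and $\int U^2\,dy\le1$ by Plancherel's theorem. If $G$ is a standard Gaussian vector in $\mathbb R^N$, then

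$$
|U(y)|\le\pi^{-N/4}\,\mathbb E|\sin\langle G,y\rangle|\le\pi^{-N/4}\,\mathbb E|\langle G,y\rangle|\le\pi^{-N/4}|y| .
$$

Therefore

$$
|B(f,g)|\le\int|U|\phi=\frac12\int\Bigl(U^2+\phi^2-(\phi-|U|)^2\Bigr)\le1-\eta_N .
$$

This completes the proof of the theorem. ∎
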